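# Strang splitting for the Allen–Cahn equation is second-order accurate, uniformly in ε, on the time scale of mean curvature flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Strang splitting for $u_t=\varepsilon^2\Delta u+u-u^3$ has maximum-norm error at most $C\tau^2$ up to time $T/\varepsilon^2$, with $C$ independent of $\varepsilon$ and with no relation imposed between $\tau$ and $\varepsilon$. Here $T$ is any time up to which the limiting mean curvature flow is smooth. The data need not be well prepared. Once the interface has formed, the $L^p$ error is exactly of order $\varepsilon^{1/p}\tau^2$. The proof rests on an error bound for arbitrary Lipschitz data in which Gronwall's factor is replaced by the exponential of the accumulated discrepancy of the exact solution.

## 1. Introduction

Consider, on the torus $\mathbb T^d$,
$$u_t=\varepsilon^2\Delta u+f(u),\qquad u(0)=u_0,\qquad |u_0|\le1, \tag{1.1}$$
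and its Strang splitting
$$u^{n+1}=e^{\tau\varepsilon^2\Delta/2}\,S_\tau\,e^{\tau\varepsilon^2\Delta/2}u^n, \tag{1.2}$$
where $S_t$ is the flow of $\dot r=f(r)$. We assume that $f=-F'$, where $F$ is smooth and even on $[-1,1]$, and
$$F(1)=f(1)=0,\qquad f'(1)<0,\qquad f>0\text{ on }(0,1),\qquad f'\le f'(0)=1.$$
The main example is $f(u)=u-u^3$. The Flory–Huggins potential, restricted to the interval between its wells, also satisfies these conditions after normalization.

### Previous results

The following results concern $f(u)=u-u^3$ and $d\le3$.

* Li, Quan and Xu [11, Theorem 1.1] proved a maximum principle, a modified energy law, and the estimate $\sup_{n\tau\le T}\|u^n-u(n\tau)\|_{L^2}\le C(\varepsilon,T,u_0)\tau^2$ for smooth data, for example $u_0\in H^{40}$.
* Quan, Tan and Wu [14] proved $H^k$ convergence for $H^{k+6}$ data under Neumann boundary conditions.
* Luo, Quan, Tan and Wu [12] proved the sharpest estimate known to me. For $u_0\in H^{r+4}\cap W^{4,\infty}$ with $|u_0|\le1$,
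$$\sup_{n\tau\le T}\|u^n-u(n\tau)\|_{H^r}\le C(r,T,u_0)\,\varepsilon^2\tau^2 .$$

In these results $T$ is fixed and the constant depends on it through a Gronwall argument. But interfaces form at time about $\log(1/\varepsilon)$ and move on the time scale $\varepsilon^{-2}$. As $\varepsilon\to0$, a fixed time interval contains neither event.

For implicit and semi-implicit schemes, spectral estimates give bounds on the long time scale with polynomial dependence on $1/\varepsilon$. See Feng and Prohl [7], Bartels, Müller and Ortner [3], and Akrivis and Li [1], and also [6] for an asymptotic comparison of schemes. Splitting has an additional difficulty: it does not preserve the standing wave. Its local error is of size $\tau^3$ even on a flat stationary interface. Summing this over $T/(\varepsilon^2\tau)$ steps gives only $\tau^2/\varepsilon^2$, even with perfect stability.

### New results

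Let $q$ be the odd increasing solution of $q''+f(q)=0$ with $q(\pm\infty)=\pm1$.

Let $d\ge1$, and let $\Gamma_s=\partial\Omega_s$, $0\le s\le T$, be a smooth mean curvature flow of nonempty closed embedded hypersurfaces in $\mathbb T^d$. Let $\rho(\cdot,s)$ be the signed distance to $\Gamma_s$, positive in $\Omega_s$. We consider two classes of data with values in $[-1,1]$.

* **(G) General data.** $u_0\in C^2(\mathbb T^d)$ is independent of $\varepsilon$, with $\{u_0>0\}=\Omega_0$, $\{u_0=0\}=\Gamma_0$, and $\nabla u_0\ne0$ on $\Gamma_0$.
* **(W) Well-prepared data.** $\|u_0-q(\rho(\cdot,0)/\varepsilon)\|_\infty\le L\varepsilon^{4/5}$ and $\varepsilon\operatorname{Lip}(u_0)\le L$.

**Theorem A.** Let $u^0=u_0$ satisfy (G) or (W). There are positive constants $C,c,\Lambda,\varepsilon_0,\tau_0$, depending only on $F$, the flow, and $u_0$ (case G) or $L$ (case W), such that the following hold.

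(a) For all $\varepsilon,\tau\in(0,1]$ and all $n$ with $n\tau\le T/\varepsilon^2$,
$$\|u^n-u(n\tau)\|_\infty\le C\tau^2 .$$
In case (G) the right side can be replaced by $C\tau^2\min\{1,\varepsilon^2e^{2n\tau}\}$.

(b) Let $\varepsilon\le\varepsilon_0$, $\tau\le\tau_0$ and $n\tau\in I_\varepsilon:=[\Lambda\log(1/\varepsilon),T/\varepsilon^2]$. Then
$$\|u^n-u(n\tau)\|_{L^p}\le C\varepsilon^{1/p}\tau^2\qquad(1\le p\le\infty).$$
Moreover, $u^n$ has the sign of $\rho(\cdot,\varepsilon^2n\tau)$ wherever $|\rho|\ge C\varepsilon(\tau^2+\varepsilon^{4/5})$.

(c) For $f(u)=u-u^3$ the $L^p$ bounds are sharp. If $\varepsilon\le\varepsilon_0$, $\tau\le\tau_0$ and $[t_0,t_0+1]\subset I_\varepsilon$, then
$$\max_{t_0\le n\tau\le t_0+1}\|u^n-u(n\tau)\|_{L^p}\ge c\,\varepsilon^{1/p}\tau^2\qquad(1\le p\le\infty).$$

On fixed time intervals, (a) gives the rate $\varepsilon^2\tau^2$ of [12] in the maximum norm. By (c), that rate does not survive the formation of interfaces.

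The main tool needs no geometric assumption. Define the *discrepancy* of the exact solution and its accumulated size by
$$D=2F(u)-\varepsilon^2|\nabla u|^2,\qquad \mathcal D(t)=\sum_{j\in\mathbb Z,\ 0\le j<t}\ \sup_{j<s\le\min(j+1,t)}\|D(s)\|_\infty .$$

**Theorem B.** Let $u_0,u^0:\mathbb R^d\to[-1,1]$, with $\varepsilon\operatorname{Lip}(u_0)\le L$ and $u^0$ measurable. For all $\varepsilon,\tau>0$ and $n\ge0$,
$$\|u^n-u(n\tau)\|_\infty\le C\big(\tau^2+\|u^0-u_0\|_\infty\big)\,e^{C\mathcal D(n\tau)},$$
where $C$ depends only on $F$ and $L$.

One always has $\mathcal D(t)\le C(1+t)$. So Theorem B gives second-order convergence in the maximum norm for merely Lipschitz data, in every dimension.

Both theorems concern the semidiscrete scheme (1.2) with exact substeps. Theorem A makes no claim beyond the first singularity of the flow.

### Method

We construct an exact standing wave of the scheme and write it as a function of $q$. We then replace $q$ by the exact solution $u$. The resulting function solves the scheme up to a residual of the form $D$ times a small, rapidly oscillating factor. Finally we show that $D=O(\varepsilon^2)$ while the interface moves smoothly.

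Several ingredients are classical. The discrepancy comes from Modica [13] and Ilmanen [10]. Barriers made of a shift plus a constant go back to Fife and McLeod [8]. The treatment of interface generation and propagation uses ideas from [2, 4, 5]. The role of $\mathcal D$ is analogous to that of the time-integrated principal eigenvalue in [3].

## 2. Notation and standard facts

We rescale space by $1/\varepsilon$. With $\mathcal H=\partial_t-\Delta$ and $P_t=e^{t\Delta}$, the equation and the discrepancy become
$$\mathcal Hu=f(u)\ \text{ on }\mathbb R^d,\qquad D=2F(u)-|\nabla u|^2 .$$
For periodic functions, $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ refer to the normalized measure on a period cell. They are therefore unaffected by the rescaling.

Extend $f$ to a smooth, odd, compactly supported function on $\mathbb R$. Both the equation and the scheme preserve $[-1,1]$. Duhamel's formula and $\|\nabla P_tw\|_\infty\le t^{-1/2}\|w\|_\infty$ give $|\nabla u|\le C(F,L)$. For $t\ge1$, all derivatives of $u$ are uniformly bounded.

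Put $\sigma=\sqrt{2F}$, $m=\sqrt{-f'(1)}$ and $\gamma=m^2/2$. The function $\sigma$ is smooth and even on $[-1,1]$ and comparable to $1-r^2$. Also $\sigma'(1)=-m$, $f=-\sigma\sigma'$, and $q'=\sigma(q)\asymp e^{-m|\cdot|}$. We have
$$f'\le-2\gamma+C_0\sigma\quad\text{on }[-1,1]. \tag{2.1}$$
Since $S_\tau'=1+\tau f'+O(\tau^2)$, there is $\eta_0>0$ such that
$$0<S_\tau'(r')\le1-\gamma\tau+C\tau\sigma(r)^2\qquad\text{if }|r|\le1,\ |r'-r|\le\eta_0,\ \tau\le\eta_0. \tag{2.2}$$

We view the scheme in continuous time. Let $v(0)=u^0$, and let $v$ solve $\mathcal Hv=0$ except at the *kick times* $(n+\frac12)\tau$, where it jumps by the rule $v^+=S_\tau(v^-)$. Then $v(n\tau)=u^n$. Define
$$\theta(t)=t-n\tau\quad\text{for }|t-n\tau|<\tau/2,\qquad \Theta=\tfrac12(\theta^2-\tau^2/4).$$
At a kick, $\theta$ jumps from $\tau/2$ to $-\tau/2$. The function $\Theta$ is continuous and vanishes at kicks. It satisfies $\Theta'=\theta$ and $|\Theta|\le\tau^2/8$.

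We use four standard facts.

**(F1)** Since $f'\le1$, solutions with values in $[-1,1]$ satisfy $(u_1-u_2)_+(t)\le e^tP_t[(u_1-u_2)_+(0)]$.

**(F2)** The interior gradient estimate: $|\nabla w(x,t)|\le C\sup_{B(x,1)\times[t-1,t]}(|w|+|\mathcal Hw|)$.

**(F3)** (Fife–McLeod [8].) Suppose a one-dimensional solution has continuous data with values in $[-1,1]$, negative upper limit at $-\infty$, and positive lower limit at $+\infty$. Then it converges uniformly, at an exponential rate, to a translate of $q$. For odd data the limit is therefore $q$.

**(F4)** (Linear stability of $q$; see [9, §5.4].) Let $\mathcal L=\partial_r^2+f'(q)$ and $\Pi w=q'\int wq'/\int q'^2$. Then $\|e^{t\mathcal L}-\Pi\|_{L^\infty\to L^\infty}\le Ce^{-ct}$.

## 3. The standing wave of the scheme

Let $M_a$ be the flow of the vector field $\sigma$ on $[-1,1]$, so that $M_a(q(z))=q(z+a)$. In the variable $r=q(z)$, the operator $\partial_z^2$ becomes
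$$\mathcal A=(\sigma\partial_r)^2=2F\partial_r^2-f\partial_r .$$

**Lemma 1.** For all small $\tau$ there is a function $\varphi(\theta,r)$ on $[-\tau/2,\tau/2]\times[-1,1]$ such that
$$\varphi_\theta=\mathcal A\varphi,\qquad \varphi(-\tfrac\tau2,\cdot)=S_\tau\circ\varphi(\tfrac\tau2,\cdot),\qquad \|\varphi(\theta,\cdot)-\mathrm{id}+\theta f\|_{C^3[-1,1]}\le C\tau^2 .$$

*Proof.* Let $X$ be the space of odd functions in $C^3[-1,1]$ that vanish at $\pm1$. Let $X_0=\{h\in X:h'(\pm1)=0\}$. All estimates in this proof are in $C^3$.

*Step 1: $\mathcal A+f'$ has a bounded right inverse $Q:X_0\to X$.* For $h\in X_0$ put
$$I(r)=\int_{-1}^rh,\qquad Qh=\sigma\int_0^r\frac{I}{\sigma^3}.$$
The function $I$ is even and $C^4$, and $I=I'=I''=0$ at $\pm1$. Hence $I/\sigma^2\in C^2$ and $I/\sigma^3\in C^1$, with norms at most $C\|h\|_{C^3}$. Since
$$(Qh)'=\sigma'\int_0^rI/\sigma^3+I/\sigma^2,$$
the map $Q$ is bounded into $X$. The identity $(\mathcal A+f')(\sigma w)=(\sigma^3w')'$ gives $(\mathcal A+f')Qh=h$.

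*Step 2: reformulation.* The operators $T_ah=h\circ M_a$ form a strongly continuous group on $C^3$, with $\|T_a\|\le Ce^{C|a|}$. They commute with $\mathcal A$, and $\partial_a^2T_ah=\mathcal AT_ah$. Thus
$$G_s=\int(4\pi s)^{-1/2}e^{-a^2/4s}\,T_a\,da$$
satisfies $\partial_sG_sh=\mathcal AG_sh=G_s\mathcal Ah$.

Define an even kernel $\kappa$ by
$$\hat\kappa(\xi)=\frac1{e^{\xi^2}-1}-\frac1{\xi^2}.$$
This function is holomorphic for $|\operatorname{Im}\xi|<\sqrt\pi$, and it is $O(|\xi|^{-2})$ at infinity in the strip $|\operatorname{Im}\xi|\le1$. Hence $|\kappa(a)|\le Ce^{-|a|}$. Also $\int\kappa=-\frac12$.

For small $\tau$, the operator $K=\int\kappa(a)T_{\sqrt\tau a}\,da$ is uniformly bounded on $X$. Since $\kappa$ is even and $f$ is smooth, $Kf=-\frac12f+O(\tau)$. Comparing Fourier transforms of the kernels gives
$$(1-G_\tau)K=G_\tau-\frac1\tau\int_0^\tau G_s\,ds. \tag{3.1}$$

Let $g=(S_\tau-\mathrm{id})/\tau$. Then $g=f+\frac\tau2ff'+O(\tau^2)$, together with all derivatives. We shall find $y,\psi\in\mathrm{id}+X$ such that
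$$\psi=y+\tau K(g\circ\psi),\qquad \mathcal Ay+g\circ\psi=0. \tag{3.2}$$
The second equation gives $(1-G_\tau)y=\int_0^\tau G_s(g\circ\psi)\,ds$. The first equation and (3.1) then give $(1-G_\tau)\psi=\tau G_\tau(g\circ\psi)$. That is,
$$\psi=G_\tau(S_\tau\circ\psi). \tag{3.3}$$

*Step 3: solving (3.2).* Write $y=\mathrm{id}+\eta$ with $\|\eta\|_X\le1$. For small $\tau$, the first equation of (3.2) has a solution $\psi=\psi[\eta]$ by the contraction principle. The map $\eta\mapsto\psi[\eta]-y$ has size and Lipschitz constant $O(\tau)$. Since $\mathcal A\,\mathrm{id}=-f$, the second equation reads
$$(\mathcal A+f')\eta=-N(\eta),\qquad N(\eta):=g\circ\psi[\eta]-f-f'\eta\in X .$$

We claim that $N(\eta)\in X_0$. Since $(T_ah)'(1)=e^{-ma}h'(1)$,
$$(Kh)'(1)=\Big(\frac1{e^{-m^2\tau}-1}+\frac1{m^2\tau}\Big)h'(1).$$
Also $(g\circ\psi)'(1)=\tau^{-1}(e^{-m^2\tau}-1)\psi'(1)$. Differentiating the first equation of (3.2) at $r=1$ therefore gives
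$$\psi'(1)=y'(1)+\psi'(1)+m^{-2}(g\circ\psi)'(1).$$
Hence $N(\eta)'(1)=(g\circ\psi)'(1)+m^2y'(1)=0$. The claim follows by oddness.

Next, $\psi[0]=\mathrm{id}-\frac\tau2f+O(\tau^2)$, so $N(0)=O(\tau^2)$. Write
$$N(\eta)=(g\circ\psi-f\circ y)+(f\circ y-f-f'\eta).$$
This shows that $N$ has Lipschitz constant $O(\tau+\delta)$ on the ball of radius $\delta$. So $-QN$ has a fixed point $\eta=O(\tau^2)$, and the corresponding $\psi$ equals $\mathrm{id}-\frac\tau2f+O(\tau^2)$.

*Step 4.* Put $\varphi(\theta,\cdot)=G_{\theta+\tau/2}(S_\tau\circ\psi)$. The first two assertions follow from Step 2 and (3.3). For the third, note that $S_\tau\circ\psi=\mathrm{id}+\frac\tau2f+O(\tau^2)$. For $s\le\tau$, the operator $G_s$ is uniformly bounded on $C^3$, and
$$G_s(\mathrm{id}+\tfrac\tau2f)=\mathrm{id}+(\tfrac\tau2-s)f+O(\tau^2).\qquad∎$$

For $0\le a\le1$ put $\varphi^a(\theta,r)=\varphi(\theta,M_ar)$. This function satisfies the same equation and the same jump relation as $\varphi$. For small $\tau$, Lemma 1 gives
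$$\varphi^a=r-\theta f+O(\tau^2+a),\qquad \varphi^a_{rr}=-\theta f''+O(\tau^2+a),\qquad \partial_a\varphi^a\ge c\,\sigma(r). \tag{3.4}$$
If $u$ is any solution and $a$ is constant, then between kicks
$$\mathcal H\big[\varphi^a(\theta,u)\big]=\mathcal A\varphi^a+f\varphi^a_r-|\nabla u|^2\varphi^a_{rr}=D\,\varphi^a_{rr}(\theta,u). \tag{3.5}$$

## 4. Proof of Theorem B

Constants in this section depend only on $F$ and $L$. Fix $n$ and work on $0<t\le n\tau$. Let $\delta_j\le C$ be the terms of the sum defining $\mathcal D(n\tau)$, and put
$$\lambda(t)=e^{-t}+2\sum_j\delta_j\operatorname{sech}(t-j).$$
Then
$$|D|\le\lambda\le C,\qquad |\lambda'|\le\lambda,\qquad \int_0^{n\tau}\lambda\le1+2\pi\mathcal D(n\tau). \tag{4.1}$$

The leading term of (3.5) is $-\theta f''(u)D$, which is only of first order in $\tau$. The next lemma removes it without using any bound on derivatives of $D$.

**Lemma 2.** There is a function $Z$, continuous for $t>0$ and smooth between kicks, such that
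$$0\le Z\le C\tau^2\lambda,\qquad \mathcal HZ\ge\theta f''(u)D-C\tau^2\lambda .$$

*Proof.* Direct differentiation gives
$$\mathcal HD=2\big(|\nabla^2u|^2-f(u)^2\big),\qquad \nabla^2u\,\nabla u=-f(u)\nabla u-\tfrac12\nabla D .$$
We claim that
$$\mathcal HD\ge-C(|D|+|\nabla D|). \tag{4.2}$$
This is clear where $f(u)=0$. Elsewhere put $\mu=\max(\sigma(u)^2,|\nabla u|^2)>0$. Then
$$\mu|\nabla^2u|^2\ge|\nabla^2u\,\nabla u|^2\ge f^2|\nabla u|^2-|f||\nabla u||\nabla D|.$$
Now (4.2) follows from $0\le\mu-|\nabla u|^2\le|D|$ and $|f|+|\nabla u|\le C\sqrt\mu$.

Let $B=4\lambda+2D-D^2/(2\lambda)$. Then $\lambda\le B\le6\lambda$, and
$$\mathcal HB=\Big(2-\frac D\lambda\Big)\mathcal HD+\frac{|\nabla D|^2}{\lambda}+\lambda'\Big(4+\frac{D^2}{2\lambda^2}\Big).$$
The coefficient of $\mathcal HD$ lies in $[1,3]$. By (4.1), (4.2) and Young's inequality,
$$\mathcal HB\ge|\mathcal HD|+|\nabla D|-C\lambda .$$

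For $H=f''(u)D$ we have
$$\mathcal HH=f''\,\mathcal HD-2f'''\,\nabla u\cdot\nabla D+\big(ff'''-f''''|\nabla u|^2\big)D .$$
So for a large constant $A$ we have $|H|\le AB$ and $|\mathcal HH|\le A\,\mathcal HB+C\lambda$. Since $\mathcal H(\Theta H)=\theta H+\Theta\,\mathcal HH$, the function $Z=A\tau^2B+\Theta H$ has the required properties. ∎

We now construct an upper barrier for $v$ of the form
$$W=\varphi^{a(t)}(\theta,u)+Z+b(t).$$
The nonnegative functions $a,b$ are defined as follows, with large constants $C_1$ and $C_2\ge\gamma$.

* Initially, $a(0)=0$ and $b(0)=\|u^0-u_0\|_\infty+C_1\tau^2$.
* Between kicks, $a'=0$ and $b'=C_1\lambda(\tau^2+a)$.
* At kicks, $a^+=a^-+C_2\tau(b^-+\tau^2\lambda)$ and $b^+=(1-\gamma\tau)b^-$.

We may assume that $\tau$ is small, since the error never exceeds $2$.

Put $Y=\tau^2+a+(C_2/\gamma)b$. Between kicks, $Y'\le C\lambda Y$. At kicks the terms in $b^-$ cancel, and
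$$Y^+=Y^-+C_2\tau^3\lambda\le(1+C_2\tau\lambda)Y^-.$$
Since $|\lambda'|\le\lambda$, the sum of $\tau\lambda$ over the kicks is at most $C\int\lambda$. Therefore
$$Y\le Y_*:=C\big(\tau^2+\|u^0-u_0\|_\infty\big)e^{C\mathcal D(n\tau)}\quad\text{on }[0,n\tau].$$
If $Y_*$ exceeds a fixed small constant, the theorem is again trivial. So we may assume that $\tau$, $a$, $b$ and $Z$ are small enough for (2.2) and (3.4) to apply. We check the three conditions for a barrier.

*Initial time.* As $t\downarrow0$, both $u(t)$ and $P_tu_0$ tend uniformly to $u_0$. Also $Z\ge0$ and $v\le P_tu_0+\|u^0-u_0\|_\infty$. Hence $\liminf_{t\downarrow0}\inf_x(W-v)\ge0$ if $C_1$ is large.

*Between kicks.* By (3.4), (3.5) and Lemma 2,
$$\mathcal HW\ge b'-C\lambda(\tau^2+a)\ge0$$
if $C_1$ is large.

*At a kick.* Use (2.2) with $r=u$, together with the jump relation for $\varphi^a$. This gives
$$S_\tau(W^-)\le\varphi^{a^-}(-\tfrac\tau2,u)+Z+(1-\gamma\tau)b^-+C\tau\sigma(u)(b^-+\tau^2\lambda).$$
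By the last inequality in (3.4), the right side is at most $W^+$ if $C_2$ is large.

The maximum principle and the monotonicity of $S_\tau$ now give $v\le W$. At $t=n\tau$ we have $\theta=0$, so $u^n\le u(n\tau)+CY_*$. Applying this to $-u$ and $-v$ gives the lower bound. ∎

**Corollary 3.** Let $u,\tilde u$ be solutions with Lipschitz data in $[-1,1]$, and let $\operatorname{Lip}(u(0))\le L$. Then
$$\|\tilde u(t)-u(t)\|_\infty\le C\|\tilde u(0)-u(0)\|_\infty\,e^{C\mathcal D(t)},$$
where $\mathcal D$ is computed from $u$ and $C=C(F,L)$.

*Proof.* Start the scheme from $\tilde u(0)$ with $\tau=t/n$. Compare it with both solutions by Theorem B, and let $n\to\infty$. ∎

## 5. The discrepancy along a smooth flow

Assume the hypotheses of Theorem A, with $\varepsilon$ small. Put
$$R=\varepsilon^{-1/10},\qquad\text{so that}\quad \varepsilon R^2=\varepsilon^{4/5}.$$

Choose $\delta>0$ such that $\rho$ is smooth on $\{|\rho|\le3\delta\}$. Let $\chi$ be smooth and odd, with $0\le\chi'\le1$, equal to the identity on $[-\delta,\delta]$, and constant on $[2\delta,\infty)$.

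In the original variables, mean curvature flow means that $(\partial_s-\Delta)\rho=0$ on $\Gamma_s$. Hence $(\partial_s-\Delta)\chi(\rho)=\beta\chi(\rho)$ for a smooth function $\beta$. In the rescaled variables set
$$z(x,t)=\varepsilon^{-1}\chi\big(\rho(\varepsilon x,\varepsilon^2t)\big),$$
and evaluate $\beta$ at $(\varepsilon x,\varepsilon^2t)$. Then
$$\mathcal Hz=\varepsilon^2\beta z,\qquad |z_t|+|\nabla^2z|\le C\varepsilon,\qquad |\nabla z|\le1,\qquad |\nabla z|=1\text{ where }|z|<\delta/\varepsilon. \tag{5.1}$$
In particular, $\mathcal Hq(z)-f(q(z))=O(\varepsilon^2)$ in $C^1$. Two applications of (F2) give, for $t\ge2$,
$$\|u(t)-q(z(t))\|_{C^2}+\|D(t)\|_\infty\le C\Big(\varepsilon^2+\sup_{[t-2,t]}\|u-q(z)\|_\infty\Big). \tag{5.2}$$

### 5.1 Generation of the interface

Let $w$ be a solution whose data $w_0$ take values in $[-1,1]$ and satisfy $|\nabla w_0|\le C\varepsilon$ and $|\nabla^2w_0|\le C\varepsilon^2$. Then
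$$|\nabla w|\le C\varepsilon e^t,\qquad |\nabla^2w|\le C\varepsilon^2e^{2t},\qquad |w-S_t(P_tw_0)|\le C\varepsilon^2e^{2t}. \tag{5.3}$$
The first two bounds follow by differentiating the equation and using $f'\le1$. For the third, note that $S_t(P_tw_0)$ solves the equation with residual $-S_t''|\nabla P_tw_0|^2$, and that $|S_t''|\le Ce^{2t}$ on $[-1,1]$.

**Lemma 4.** In case (G) there is a constant $c_*\in(0,1)$ such that, with $t_*=\log(c_*/\varepsilon)$,
$$\|u(t)-q(z(t))\|_\infty\le C\big(e^{-c(t-t_*)}+\varepsilon R^2\big)\qquad(t_*\le t\le t_*+R).$$

*Proof.* Fix a point of the rescaled initial interface and take it as the origin. Let $r$ be the normal coordinate there, and let $\alpha\in[c,C]$ be the value of $|\nabla u_0|$ at that point in the original variables. Let $U(r,t)$ be the one-dimensional solution with data $\tanh(\varepsilon\alpha r)$. Both $u$ and $U$ satisfy (5.3).

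*Step 1: the state at time $t_*$.* Choose $c_*$ so that the last error in (5.3) is at most $\frac14$ at time $t_*$. As $s\downarrow0$,
$$\int_s^{1/2}\frac{dr}{f(r)}=\log(1/s)+O(1).$$
So there is a constant $K_1$ with $S_{t_*}(K_1\varepsilon)\ge\frac12$. We also have $|P_{t_*}w_0-w_0|\le C\varepsilon^2t_*$ and $|u(x,0)|\ge c\varepsilon|z(x,0)|$. Hence, for some constant $K_2$,
$$\pm u(x,t_*)\ge\tfrac14\ \text{ if }\pm z(x,0)\ge K_2,\qquad U(r,t_*)\ge\tfrac14\ \text{ if }r\ge K_2. \tag{5.4}$$

*Step 2: convergence of $U$.* The function $U(\cdot,t_*)$ is odd, nondecreasing and uniformly Lipschitz. On $r\ge0$ it therefore lies between the fixed functions $\frac14\min(1,(r-K_2)_+)$ and $\min(1,Cr)$.

Apply (F3) to the odd extensions of these two functions. Odd solutions vanish at $r=0$, so comparison on the half-line gives
$$\|U(t)-q\|_\infty\le Ce^{-c(t-t_*)}\qquad(t\ge t_*),$$
uniformly in $\varepsilon$ and $\alpha$. By (F2), the accumulated discrepancy of $U$ on $[t_*,\infty)$ is bounded.

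*Step 3: points near the interface.* Initially $|u-U|\le C\varepsilon^2|x|^2$. By (F1),
$$|u-U|(x,t_*)\le C\varepsilon(|x|^2+t_*)\le\delta_1:=C'\varepsilon R^2\qquad\text{on }B(0,9R).$$
Let $\tilde u$ be the solution starting at time $t_*$ from $\max(U-\delta_1,\min(u,U+\delta_1))$. These data agree with $u(t_*)$ on $B(0,9R)$. Corollary 3 gives $\|\tilde u-U\|_\infty\le C\delta_1$ for all $t\ge t_*$.

By (F1) and the Gaussian tail bound, an inequality between two solutions on $B(x,4R)$ at time $t_*$ persists at $x$ until time $t_*+R$, up to an error $Ce^{-R}$. Hence $|u-\tilde u|\le Ce^{-R}$ on $B(0,5R)\times[t_*,t_*+R]$.

If $|z(x,0)|\le5R$, choose the origin to be the interface point nearest to $x$, so that $r=z(x,0)$. This proves the required bound at $x$, with $z(x,0)$ in place of $z(x,t)$.

*Step 4: the remaining points.* If $z(x,0)>5R$, then (5.4) and the same localization give
$$u(x,t)\ge S_{t-t_*}(\tfrac14)-Ce^{-R}\ge1-Ce^{-c(t-t_*)}-Ce^{-R}.$$
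Also $q(z(x,0))\ge1-Ce^{-cR}$. The case $z(x,0)<-5R$ is symmetric. Finally, $|z(x,t)-z(x,0)|\le C\varepsilon R$ on the time interval considered. ∎

### 5.2 Propagation

In case (W) put $t_*=0$.

**Lemma 5.** In both cases,
$$\|u(t)-q(z(t))\|_\infty\le C\big(e^{-c(t-t_*)}+\varepsilon R^2\big)\qquad(t_*\le t\le T/\varepsilon^2).$$

*Proof.* Let $t_1=t_*+R$ in case (G) and $t_1=0$ in case (W). Then $\|u(t_1)-q(z(t_1))\|_\infty\le C\varepsilon R^2$. It suffices to propagate a bound of this size.

Because $\int rq'(r)^2dr=0$, the function
$$q_1(\zeta)=q'(\zeta)\int_0^\zeta q'(s)^{-2}\int_{-\infty}^s rq'(r)^2\,dr\,ds$$
decays exponentially together with its derivatives. It solves $\mathcal Lq_1=\zeta q'$.

For $0\le a(t),b(t)\le1$, put $\zeta=z+a$ and
$$W=q(\zeta)+\varepsilon^2\beta q_1(\zeta)+b .$$
By (5.1) and Taylor's formula,
$$\mathcal HW-f(W)=(a'-\varepsilon^2\beta a)\,q'(\zeta)+b'-f'(q(\zeta))\,b+O(\varepsilon^3+\varepsilon^2|a'|+b^2).$$
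Choose
$$b=K\varepsilon^3+K\varepsilon R^2e^{-\gamma(t-t_1)},\qquad a'=C_0b+\varepsilon^2\|\beta\|_\infty a,\qquad a(t_1)=0 .$$
Up to time $T/\varepsilon^2$ we have $a\le C\int b\le CK\varepsilon R^2$. By (2.1),
$$\mathcal HW-f(W)\ge\gamma b-C(\varepsilon^3+\varepsilon^2b+b^2).$$
Take $K$ large and then $\varepsilon$ small. The right side is then nonnegative, and $W(t_1)\ge u(t_1)$. Thus $u\le W\le q(z)+C\varepsilon R^2$. Replacing $(u,z)$ by $(-u,-z)$ gives the lower bound. ∎

### 5.3 The discrepancy is of order ε²

Lemma 5 and (5.2) give only $D=O(\varepsilon^{4/5})$. This is too weak over a time $\varepsilon^{-2}$, but the bound improves itself.

**Lemma 6.** For $t_*+4R^2\le t_0\le T/\varepsilon^2$, we have $\|D(t_0)\|_\infty\le C\varepsilon^2$.

*Proof.* Fix $x_0$, translate time so that $t_0=0$, and put $\omega(x)=R^2+|x-x_0|^2$. Note that
$$\omega(x+y)\le2\omega(x)(1+|y|^2/R^2). \tag{5.5}$$

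*Step 1: comparison with a planar wave.* Let $e=\nabla z(x_0,0)$ if $|z(x_0,0)|<\delta/\varepsilon$. Otherwise let $e$ be any unit vector. Use Euclidean coordinates $(x',r)$ with $r=z(x_0,0)+e\cdot(x-x_0)$. Then $w=u-q(r)$ satisfies
$$|w|\le C\varepsilon\omega\qquad\text{on }\mathbb R^d\times[-3R^2,0]. \tag{5.6}$$
In the first case this follows from Lemma 5 and (5.1). In the second case, $q(z)-q(r)$ is exponentially small for $|x-x_0|\le\varepsilon^{-1/2}$, so Lemma 5 applies there; elsewhere $\varepsilon\omega\ge1$.

From now on $q$ and its derivatives are evaluated at $r$. With $\mathcal P=\mathcal H-f'(q)$,
$$\mathcal Pw=\tfrac12f''(q)w^2+O(|w|^3). \tag{5.7}$$

*Step 2: weighted linear estimates.* Let $k_t$ and $\pi$ be the kernels of $e^{t\mathcal L}$ and $\Pi$. For each $j$,
$$\sup_r\int|k_t(r,s)-\pi(r,s)|\,(1+|r-s|)^j\,ds\le C_je^{-ct}.$$
On $|r-s|\le4t$ this follows from (F4). On the complement, use
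$$0\le k_t\le e^t(4\pi t)^{-1/2}e^{-(r-s)^2/4t},\qquad 0\le\pi\le Ce^{-m|r-s|}.$$

Let $P_t'$ be the heat semigroup in $x'$. The solution operator of $\mathcal P$ is $E_t=P_t'e^{t\mathcal L}$. By (5.5), if $|g|\le\omega^j$ and $t\le3R^2$, then
$$|E_tg|\le C_j\omega^j,\qquad |E_tg-P_t'\Pi g|\le C_je^{-ct}\omega^j. \tag{5.8}$$

*Step 3: first order.* Define
$$w_1=P'_{t+3R^2}\Pi w(-3R^2)=h(x',t)\,q'.$$
The function $h$ solves the heat equation in $x'$. For $-2R^2\le t\le0$, heat kernel estimates and (5.6) give
$$|\nabla^jh|\le C\varepsilon R^{-j}\omega(x',0)\le C\varepsilon R^{-j}\omega(x)(1+r^2),\qquad j=0,1,2. \tag{5.9}$$
Below, powers of $1+r^2$ are absorbed by the decay of $q'$ and $q''$. Duhamel's formula and (5.6)–(5.8) give, on the same time interval,
$$w_1=O(\varepsilon\omega),\qquad w-w_1=O(\varepsilon^2\omega^3).$$

*Step 4: second order.* Put
$$w_2=\tfrac12h^2q''-\tfrac12|\nabla h|^2rq'=O(\varepsilon^2\omega^2).$$
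Using $\mathcal Lq''=-f''(q)q'^2$ and $\mathcal L(rq')=2q''$, we find
$$\mathcal Pw_2=\tfrac12f''(q)w_1^2+|\nabla^2h|^2rq' .$$
So $w_3=w-w_1-w_2$ is $O(\varepsilon^2\omega^3)$ and satisfies
$$\mathcal Pw_3=-|\nabla^2h|^2rq'+O(\varepsilon^3\omega^4).$$
By (5.9), the first term on the right is $O(\varepsilon^2R^{-4}\omega^2)$. It is odd in $r$, so $\Pi$ annihilates it.

Let $w_4=w_3-P'_{t+2R^2}\Pi w_3(-2R^2)$. Then $\mathcal Pw_4=\mathcal Pw_3$. Duhamel's formula from time $-2R^2$ and (5.8) give, for $-1\le t\le0$,
$$|w_4|\le C\big(e^{-cR^2}\varepsilon^2\omega^3+\varepsilon^2R^{-4}\omega^2+\varepsilon^3R^2\omega^4\big).$$
On $B(x_0,1)$ we have $\omega\le2R^2$, and $\varepsilon R^{10}=1$. Hence $w_4$ and $\mathcal Pw_4$ are $O(\varepsilon^2)$ there. By (F2) and (5.9), at the point $(x_0,0)$,
$$|w_4|+|\nabla w_4|\le C\varepsilon^2,\qquad |w-w_1|+|\nabla(w-w_1)|\le C\varepsilon^2R^6,\qquad |w_1|+|\nabla w_1|\le C\varepsilon R^2 .$$

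*Step 5: cancellation.* Put $J(g)=2(q''g-q'\partial_rg)$. Since $2F(q)=q'^2$, expanding $D$ at $(x_0,0)$ gives
$$D=J(w)-f'(q)w_1^2-|\nabla w_1|^2+O(\varepsilon^3R^8).$$
The operator $J$ annihilates every function of the form $\tilde h(x',t)q'$. Thus $J(w)=J(w_2)+J(w_4)$. Moreover,
$$J(w_2)=h^2\big(q''^2+f'(q)q'^2\big)+|\nabla h|^2q'^2=f'(q)w_1^2+|\nabla w_1|^2 .$$
Therefore $D(x_0,0)=J(w_4)+O(\varepsilon^3R^8)=O(\varepsilon^2)$. ∎

We now sum these bounds. Use $|D|\le C$ on $[t_*,t_*+2]$, then (5.2) and Lemma 5 up to time $t_*+4R^2$, and then Lemma 6. The accumulated discrepancy of $u$, from any starting time $t\ge t_*$ up to $T/\varepsilon^2$, is at most
$$C\big(1+R^2\cdot\varepsilon R^2+\varepsilon^2\cdot T/\varepsilon^2\big)\le C. \tag{5.10}$$

## 6. Proof of Theorem A

We need one more approximate solution of the scheme. For $\tau\le1$ let
$$V=S_{-\theta}(u)-\Theta f''(u)|\nabla u|^2 .$$
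Since $\Theta$ vanishes at kicks, $V^+=S_\tau(V^-)$ there. The identity $S'_{-\theta}f=f\circ S_{-\theta}$ gives
$$\mathcal H[S_{-\theta}(u)]=-S''_{-\theta}(u)|\nabla u|^2=\big(\theta f''(u)+O(\tau^2)\big)|\nabla u|^2 .$$
Since $\nabla u$ is bounded, $\mathcal H[f''(u)|\nabla u|^2]=O(|\nabla u|^2+|\nabla^2u|^2)$. Hence
$$|\mathcal HV|\le C\tau^2\big(|\nabla u|^2+|\nabla^2u|^2\big),\qquad |V-u|\le C\tau^2|\nabla u|^2\ \text{ at the times }n\tau. \tag{6.1}$$

### Part (a)

If $\varepsilon$ is bounded below, the claim follows from Theorem B and $\mathcal D(t)\le C(1+t)$. So let $\varepsilon$ be small. In case (W), Theorem B and (5.10) give the result.

In case (G), let $n_*=\lceil t_*/\tau\rceil$ and $e_n=\|(v-V)(n\tau)\|_\infty$. The map $S_\tau$ is $e^\tau$-Lipschitz on $[-1,1]$. By (5.3) and (6.1), $e_0\le C\varepsilon^2\tau^2$, and
$$e_{n+1}\le e^\tau e_n+C\tau^3\varepsilon^2e^{2n\tau}\qquad(n<n_*).$$
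Summing this recursion and using (6.1) again,
$$\|u^n-u(n\tau)\|_\infty\le C\tau^2\varepsilon^2e^{2n\tau}\le C\tau^2\qquad(n\le n_*).$$
Now apply Theorem B starting from time $n_*\tau$, and use (5.10). This gives the bound $C\tau^2$ up to time $T/\varepsilon^2$. Since $\varepsilon^2e^{2n\tau}\ge c_*^2$ for $n\ge n_*$, the refined bound also holds.

### Part (b)

By Lemma 5 and (5.2), there is a constant $\Lambda_1$ such that
$$\|u(t)-q(z(t))\|_{C^2}\le C\varepsilon^{4/5}\qquad\big(\Lambda_1\log(1/\varepsilon)\le t\le T/\varepsilon^2\big). \tag{6.2}$$
Together with (a), this proves the assertion about the sign of $u^n$. It also gives
$$\big\|\sigma(u)^2+|\nabla u|^2+|\nabla^2u|^2\big\|_1\le C\big\|e^{-c|z|}+\varepsilon^{8/5}\big\|_1\le C\varepsilon .$$

By (a) and (6.1), at kicks we have $|v^--V^-|\le C\tau^2$, and both $v^-$ and $V^-$ are within $C\tau$ of $u$. So for small $\tau$, (2.2) yields
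$$|v^+-V^+|\le(1-\gamma\tau)|v^--V^-|+C\tau^3\sigma(u)^2 .$$
Combining this with (6.1), in the time range of (6.2),
$$\|(v-V)((n+1)\tau)\|_1\le(1-\gamma\tau)\|(v-V)(n\tau)\|_1+C\varepsilon\tau^3 .$$
The recursion starts from a value $O(\tau^2)$. After a further time $\gamma^{-1}\log(1/\varepsilon)$, it gives $\|v-V\|_1\le C\varepsilon\tau^2$. By (6.1), the same bound holds for $u^n-u(n\tau)$. Interpolation with (a) proves (b), with $\Lambda=\Lambda_1+\gamma^{-1}+1$.

### Part (c)

Let $f(u)=u-u^3$ and $\Phi=P_{\tau/2}S_\tau P_{\tau/2}$. For $t\ge1$ all derivatives of $u$ are bounded. Taylor expansion in $\tau$, that is, the symmetric Baker–Campbell–Hausdorff formula, gives
$$u(t+\tau)-\Phi(u(t))=\tau^3\mathcal R[u(t)]+O(\tau^4)$$
uniformly. Here, with brackets denoting Lie brackets of vector fields,
$$\mathcal R=\tfrac1{24}[\Delta,[\Delta,f]]-\tfrac1{12}[f,[f,\Delta]].$$
The two brackets, which also appear in [12], are
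$$[\Delta,[\Delta,f]](w)=-24\nabla^2w(\nabla w,\nabla w)-12w|\nabla^2w|^2,$$
$$[f,[f,\Delta]](w)=12w(2w^2-1)|\nabla w|^2 .$$
On the planar wave, $q'^2=\frac12(1-q^2)^2$ and $q''=-q(1-q^2)$. Therefore
$$\mathcal R[q]=q(1-q^2)^2(1-2q^2).$$

Choose a nonzero function $\chi_0\ge0$ in $C_c^\infty(\mathbb R)$, supported where $0<q<1/\sqrt2$. Put $\xi=\chi_0(z(\cdot,t_0))$. With $p'$ the exponent conjugate to $p$,
$$\|\xi\|_1\ge c\varepsilon,\qquad \|\xi\|_{p'}+\|\Delta\xi\|_{p'}\le C\varepsilon^{1/p'} .$$
By (5.1) and (6.2), for small $\varepsilon$ we have $\mathcal R[u(t)]\ge c$ on the support of $\xi$ for $t_0\le t\le t_0+1$.

Let $e^n=u(n\tau)-u^n$. Since $S_\tau'=1+O(\tau)$,
$$\|\Phi(u(n\tau))-\Phi(u^n)-P_\tau e^n\|_p\le C\tau\|e^n\|_p .$$
Also $\|P_\tau\xi-\xi\|_{p'}\le\tau\|\Delta\xi\|_{p'}$. So for small $\tau$, each step in $[t_0,t_0+1]$ satisfies
$$\langle e^{n+1}-e^n,\xi\rangle\ge c\varepsilon\tau^3-C\tau\varepsilon^{1/p'}\|e^n\|_p .$$
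The number of such steps lies between $1/(2\tau)$ and $1/\tau$. Summing over them gives
$$c\varepsilon\tau^2\le C\varepsilon^{1/p'}\max_{t_0\le n\tau\le t_0+1}\|e^n\|_p,$$
which is (c). ∎
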